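# Random selection among fitness peaks in fluctuating environments with small mutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a parabolic Lotka–Volterra equation for a population structured by a trait in $\mathbb R^d$. The growth rate is a stationary random function of time, with several peaks of nearly equal mean height. As the mutation size $\varepsilon$ vanishes, one is led to a Hamilton–Jacobi equation with constraint which has a whole polytope of solutions. A constant or periodic environment typically selects one of them. We prove that in a random environment the Hopf–Cole transform converges in law, on the time scale $\varepsilon^{-2}$, to a Brownian motion obliquely reflected in this polytope. The population is a single Dirac mass that keeps jumping between the peaks. We identify the fraction of time spent on each peak. We also expand the mean population size to first order, and find that valley crossing contributes as much as the mutation load. For two peaks both quantities are explicit. The limit theorem extends to frequency-dependent selection, for which the equation cannot be linearized.

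## 1 Introduction

### 1.1 Model and motivations

This article concerns the way an asexual population chooses between fitness peaks when its environment fluctuates at random. The model is
$$
\partial_t n_\varepsilon-\varepsilon^2\Delta n_\varepsilon=n_\varepsilon\big[a(t,x)+\varepsilon b(x)-\rho_\varepsilon(t)\big],\qquad \rho_\varepsilon(t)=\int_{\mathbb R^d}n_\varepsilon(t,x)\,dx,\qquad n_\varepsilon(0,\cdot)=n_0. \tag{1}
$$
The unknown $n_\varepsilon$ is the density of the trait $x\in\mathbb R^d$. The Laplacian accounts for mutations, $a$ is the growth rate, and $\rho_\varepsilon$ accounts for competition. The term $\varepsilon b$ allows the peaks to have slightly different heights, as happens whenever one peak overtakes another under a change of parameters.

Figueroa Iglesias and Mirrahimi [9] analysed (1) when $b=0$, $a$ is periodic in time, and its average $\bar a$ has a single maximum point. They asked whether the population survives, how large it is, and which traits it selects. Following the approach of [6, 20], they proved that in long time, and as $\varepsilon\to0$, $\varepsilon\log n_\varepsilon$ converges to the unique solution of
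$$
-|\nabla u|^2=\bar a(x)-\max\bar a,\qquad \max u=0 . \tag{2}
$$
Further results on periodic environments can be found in [3, 10, 19].

When $\bar a$ has several maximum points, (2) has many solutions and does not locate the population. In a constant environment the flattest peak wins [18, 21]. This is an instance of the selection of a solution by vanishing viscosity [1, 12]. Exchanges between the peaks are then exponentially small.

Models with finitely many types suggest that random environments behave differently. If two types have the same mean growth rate and are coupled at a small rate $\mu$, the Lyapunov exponent increases by an amount of order $1/|\log\mu|$. This goes back to Derrida and Hilhorst [5]. See [13] for sharp results on $2\times2$ matrices and [22] for the order of magnitude in models of migration. From these works we borrow the picture of a logarithmic ratio moving like a random walk between two walls. We know of no result that identifies the selected solution of (2), or the selected peak, for a continuum of traits in a random environment. This is our purpose, for any dimension and any number of peaks.

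### 1.2 Assumptions

Let $(\theta_t)_{t\in\mathbb R}$ be an ergodic measure-preserving flow on $(\Omega,\mathbb P)$. We write $\|\cdot\|_{C^2}$ for the norm of $C^2_b(\mathbb R^d)$.

**(H1)** The function $a(t,x,\omega)=a(0,x,\theta_t\omega)$ is jointly measurable, $\|a(t,\cdot)\|_{C^2}\le d_0$, and $b\in C_b^2(\mathbb R^d)$ is deterministic.

We set
$$
\bar a=\mathbb E\,a(0,\cdot),\quad a_*=\sup\bar a,\quad V=a_*-\bar a,\quad \xi=a-\bar a,\quad W(t,x)=\int_0^t\xi(s,x)\,ds .
$$

**(H2)** We have $\liminf_{|x|\to\infty}V>0$. The zeros of $V$ are $N\ge1$ points $x_1,\dots,x_N$, and the matrices $P_i=(\frac12D^2V(x_i))^{1/2}$ are positive definite.

**(H3)** The initial datum is deterministic, nontrivial, and $0\le n_0\le e^{C_1-C_2|x|}$ with $C_2>0$.

**(H4)** For some $p>4$, $\ \mathbb E\|W(t,\cdot)\|_{C^2}^p\le Ct^{p/2}$ for all $t\geq0$.

**(H5)** As $T\to\infty$, the process $\tau\mapsto T^{-1/2}\big(W(T\tau,x_i),\nabla W(T\tau,x_i)\big)_{i\le N}$ converges in law, locally uniformly, to a centred Brownian motion, possibly degenerate.

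Assumptions (H4) and (H5) hold for finite sums $a=\sum_k\zeta_k(t)a_k(x)$ with $a_k\in C_b^2$ and $\zeta$ bounded, stationary and exponentially strongly mixing, for instance a finite irreducible Markov chain. They also hold, with limit zero, for a periodic environment with a uniformly distributed phase.

Let $B=(B_i)_{i\le N}$ be the limit of the values in (H5), extended to $\tau\in\mathbb R$. Let $\Sigma_i$ be the covariance matrix at time $1$ of the limit of the gradient at $x_i$. We define
$$
\kappa_i^0=-\operatorname{tr}P_i+\tfrac14\operatorname{tr}(\Sigma_iP_i^{-1}),\qquad \kappa_i=\kappa_i^0+b(x_i),\qquad X_i(\tau)=\kappa_i\tau+B_i(\tau). \tag{3}
$$
To identify the selected trait we exclude peaks that cannot be told apart.

**(H6)** For $i\ne j$, either $\kappa_i\neq\kappa_j$ or $\operatorname{Var}(B_i(1)-B_j(1))>0$.

We say that the noise is *nondegenerate* if $(B_i(1)-B_N(1))_{i<N}$ has an invertible covariance matrix. This implies (H6).

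### 1.3 Main results

We start with the long time behavior for fixed $\varepsilon$.

**Proposition 1 (long time behavior).** *Assume (H1)–(H4) and let $\varepsilon$ be small. There is a deterministic number $\lambda_\varepsilon$, independent of $n_0$, such that almost surely*
$$
\lim_{t\to\infty}\frac1t\int_0^t\rho_\varepsilon(s)\,ds=\max(\lambda_\varepsilon,0).
$$
*If $\lambda_\varepsilon<0$, then $\rho_\varepsilon(t)\to0$ exponentially fast.*

The number $\lambda_\varepsilon$ is the Lyapunov exponent of (1) without competition. Its sign is opposite to that of the eigenvalue in [9].

To describe the limit $\varepsilon\to0$ we introduce the Agmon distance
$$
S(x,y)=\inf\Big\{\int_0^1\sqrt{V(\gamma)}\,|\dot\gamma|\ :\ \gamma(0)=x,\ \gamma(1)=y\Big\},\qquad S_i=S(x_i,\cdot),\quad S_{ij}=S(x_i,x_j).
$$
The functions $\max_i(z_i-S_i)$, with $|z_i-z_j|\le S_{ij}$ and $\max_iz_i=0$, are the viscosity solutions of (2); see [17]. Up to constants, they are thus parametrized by a polytope.

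An *itinerary* from $i$ to $j$ on $[\tau',\tau]$ consists of peaks $i=i_0,\dots,i_n=j$, with $i_k\neq i_{k-1}$, and times $\tau'=\tau_0\le\dots\le\tau_{n+1}=\tau$. It has $n$ jumps and $n+1$ stays. The best gain of an itinerary is
$$
G_{ij}(\tau',\tau)=\sup\Big\{\sum_{k=0}^n\big[X_{i_k}(\tau_{k+1})-X_{i_k}(\tau_k)\big]-\sum_{k=1}^nS_{i_{k-1}i_k}\Big\}. \tag{4}
$$
We show in Section 3 that the limits
$$
\Lambda=\lim_{\tau\to\infty}\frac{G_{11}(0,\tau)}\tau,\qquad Y_j(\tau)=\lim_{\tau'\to-\infty}\Big[\max_iG_{ij}(\tau',\tau)-\max_{i,k}G_{ik}(\tau',\tau)\Big] \tag{5}
$$
exist, the second one under (H6). The number $\Lambda$ is deterministic and the process $Y$ is stationary. Moreover $Y=Z-\max_iZ_i$, where $Z$ is an obliquely reflected Brownian motion:
$$
dZ_i=\kappa_i\,d\tau+dB_i+dL_i,\qquad Z_i\ge\max_{j\neq i}(Z_j-S_{ij}). \tag{6}
$$
Here $L_i$ is continuous and nondecreasing, and increases only when equality holds in the constraint on $Z_i$. For each $\tau$ there is almost surely a single index $J(\tau)$ with $Y_{J(\tau)}(\tau)=0$. We set $\pi_i=\mathbb P(J(0)=i)$.

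Our main result concerns $u_\varepsilon=\varepsilon\log(n_\varepsilon/\rho_\varepsilon)$.

**Theorem 2 (selected trait).** *Assume (H1)–(H6), and let $t_\varepsilon$ be deterministic times with $\varepsilon^2t_\varepsilon\to\infty$. The following hold as $\varepsilon\to0$.*

*(i) In law, for the locally uniform topology in $(\tau,x)\in\mathbb R\times\mathbb R^d$,*
$$
u_\varepsilon(t_\varepsilon+\tau/\varepsilon^2,x)\longrightarrow\max_i\big(Y_i(\tau)-S_i(x)\big).
$$

*(ii) The probability measures $(n_\varepsilon/\rho_\varepsilon)(t_\varepsilon+\tau/\varepsilon^2,\cdot)$ converge to $\delta(\cdot-x_{J(\tau)})$ in the sense of finite-dimensional distributions. If $a_*>0$ and $J_\varepsilon$ maximizes $j\mapsto n_\varepsilon(t_\varepsilon,x_j)$, then $\rho_\varepsilon(t_\varepsilon)-\tilde\varrho_{J_\varepsilon}(t_\varepsilon)\to0$ in probability, where*
$$
\tilde\varrho_j(t)=\Big(\int_0^\infty e^{-\int_{t-r}^ta(s,x_j)ds}\,dr\Big)^{-1}.
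$$

*(iii) For $f\in C_b(\mathbb R^d)$, almost surely and with a deterministic $o(1)$,*
$$
\limsup_{t\to\infty}\Big|\frac1t\int_0^t\!\!\int_{\mathbb R^d} f\,\frac{n_\varepsilon}{\rho_\varepsilon}\,dx\,ds-\sum_i\pi_if(x_i)\Big|\le o(1).
$$
*If the noise is nondegenerate, then $\pi_i>0$ for every $i$.*

The same limit governs the size and the survival of the population.

**Theorem 3 (mean population size).** *Under (H1)–(H5), $\ \lambda_\varepsilon=a_*+\varepsilon\Lambda+o(\varepsilon)$.*

**Corollary 4 (two peaks).** *Let $N=2$, $S=S_{12}$, $\delta=\kappa_1-\kappa_2$ and $\sigma^2=\operatorname{Var}(B_1(1)-B_2(1))>0$. Then*
$$
\pi_1=\frac1{1+e^{-2\delta S/\sigma^2}},\qquad \Lambda=\frac{\kappa_1+\kappa_2}2+\frac\delta2\coth\frac{2\delta S}{\sigma^2},
$$
*where the last term is read as $\sigma^2/(4S)$ if $\delta=0$. In particular $\Lambda>\max(\kappa_1,\kappa_2)$.*

In a periodic environment $B=0$ and $\Sigma_i=0$. Then $\Lambda=\max_i\kappa_i$ and only the best peak is occupied. Under nondegenerate noise every peak is occupied for a positive fraction of the time. The valleys, which mutations cross at an exponentially small rate, then contribute to $\lambda_\varepsilon$ at order $\varepsilon$.

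The proof of Theorem 2 does not need the growth rate to be independent of the population. We may replace $b(x)$ in (1) by
$$
b_\varepsilon(t,x)=\int_{\mathbb R^d}b(x,y)\,\frac{n_\varepsilon(t,y)}{\rho_\varepsilon(t)}\,dy,\qquad b\in C^2_b(\mathbb R^{2d}), \tag{7}
$$
with no sign or symmetry condition on the kernel. Set $\kappa_{ij}=\kappa_i^0+b(x_i,x_j)$.

**Theorem 5 (frequency-dependent selection).** *Assume (H1)–(H5), with $b$ replaced by (7). Suppose that $a$ is strongly mixing in time and that the noise is nondegenerate. Then (i) and (ii) of Theorem 2 hold, where $Y$ is now the stationary Markov process, unique in law, obtained by replacing $\kappa_i$ with $\kappa_{iJ(\tau)}$ in (6).*

Degenerate maxima and continua of maxima are not covered by these results, and we obtain no rate of convergence.

### 1.4 Some heuristics and the plan of the paper

The following formal argument is not used in the proofs. Remove the competition term. Near $x_i$ the solution is a Gaussian of variance of order $\varepsilon$, whose mass grows at the mean rate $a_*+\varepsilon\kappa_i$. In (3), $\operatorname{tr}P_i$ is the mutation load and the next term is the benefit of following a moving optimum. For quadratic growth rates this is a classical computation of quantitative genetics [15].

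After removal of the common growth rate $a_*$, the logarithm of this mass at time $\tau/\varepsilon^2$ is close to $X_i(\tau)/\varepsilon$. Mutations keep the mass at $x_i$ above $e^{-S_{ij}/\varepsilon}$ times the mass at $x_j$. Drift, noise and barriers are therefore all of size $1/\varepsilon$, which gives (6).

The difficulty is that the Hamilton–Jacobi time scale is only $1/\varepsilon$. An error $o(1)$ in $u_\varepsilon$ per unit of this time is too large. We therefore construct sub- and supersolutions that remain accurate for times of order $\varepsilon^{-2}$. Their correctors are a random version of the perturbed test functions of [7, 9].

Section 2 proves Proposition 1. Section 3 studies the limit problem and proves Corollary 4. Theorems 2 and 3 are proved in Section 4, and Theorem 5 in Section 5. Section 6 contains biological examples.

## 2 The case of fixed mutations: long time behavior

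Let $m=n_\varepsilon\exp(\int_0^t\rho_\varepsilon-a_*t)$ and $M(t)=\int m(t,x)\,dx$. Then
$$
\partial_tm-\varepsilon^2\Delta m=c\,m,\qquad c=\xi-V+\varepsilon b, \tag{8}
$$
$$
e^{\int_0^t\rho_\varepsilon}=1+\int_0^te^{a_*s}M(s)\,ds,\qquad \rho_\varepsilon(t)=e^{a_*t-\int_0^t\rho_\varepsilon}M(t). \tag{9}
$$
Solutions are understood in the strong sense, and $\mathcal T(s,t)$ denotes the evolution operator of (8). Constants $C$ never depend on $\varepsilon$, on $\omega$, or on the small parameter $\eta$ used later. In Sections 2.1, 2.2 and 4.1–4.3, $b$ may depend on $(t,\omega,\varepsilon)$, provided that it stays bounded in $C_b^2$.

### 2.1 Regularity results and correctors

The first estimate is of Li–Yau type [16].

**Lemma 6.** *Let $m\geq0$ be a nontrivial solution of (8) for $t\ge s_0$, with bounded initial datum. For $t\ge s\ge s_0+1/\varepsilon$ we have $D^2\log m(t,\cdot)\ge-C/\varepsilon$ and $M(t)\ge C^{-1}\varepsilon^{d/2}\sup m(t,\cdot)$. Moreover, for every Lipschitz path $\gamma$,*
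$$
\log\frac{m(t,\gamma(t))}{m(s,\gamma(s))}\ge\int_s^t\Big(\xi(r,\gamma)-V(\gamma)-\frac{|\dot\gamma|^2}{4\varepsilon^2}-C\varepsilon\Big)dr. \tag{10}
$$

*Proof.* Let $\ell=1/\varepsilon$, and let $w$ be an auxiliary Brownian motion with generator $\varepsilon^2\Delta$. The Feynman–Kac and Cameron–Martin formulas give
$$
m(t,x\pm h)=\mathbf E\Big[m(t-\ell,x+w_\ell)\exp\Big(\int_0^\ell c\big(t-r,\,x+w_r\pm(1-\tfrac r\ell)h\big)dr\pm\frac{h\cdot w_\ell}{2\varepsilon}-\frac{|h|^2}{4\varepsilon}\Big)\Big].
$$
By the Cauchy–Schwarz inequality and the bound on $D^2c$,
$$
\sqrt{m(t,x+h)\,m(t,x-h)}\ge m(t,x)\,e^{-C|h|^2/\varepsilon}.
$$
This yields the Hessian bound and, after integration in $h$, the bound on $M$. Hence $\partial_t\log m\ge\varepsilon^2|\nabla\log m|^2+\xi-V-C\varepsilon$. Differentiating along $\gamma$ and using Young's inequality gives (10). ∎

We introduce the stationary processes
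$$
v(t,x)=\int_0^\infty e^{-\varepsilon r}\xi(t-r,x)\,dr,\qquad \beta_i(t)=\int_0^\infty e^{-2\varepsilon rP_i}\,\nabla\xi(t-r,x_i)\,dr,
$$
$$
K(t)=\varepsilon\Big(\|v(t,\cdot)\|_{C^2}+\sum_i|\beta_i(t)|\Big).
$$
They satisfy $\partial_tv=\xi-\varepsilon v$ and $\dot\beta_i=\nabla\xi(t,x_i)-2\varepsilon P_i\beta_i$. Along any Lipschitz path,
$$
\int_s^t\xi(r,\gamma)\,dr=\big[v(r,\gamma(r))\big]_s^t+\int_s^t(\varepsilon v-\dot\gamma\cdot\nabla v)(r,\gamma)\,dr. \tag{11}
$$

**Lemma 7.** *We have $K\le C$ and $\|K(0)\|_{L^p}\le C\sqrt\varepsilon$. There is $\alpha\in(0,1)$ such that, for each $T>0$, the bound*
$$
K\le\varepsilon^\alpha\quad\text{on }[s,s+T/\varepsilon^2] \tag{12}
$$
*fails with probability $o(\varepsilon)$.*

*Proof.* The first bound follows from (H1). Integration by parts gives $v(t)=\varepsilon\int_0^\infty e^{-\varepsilon r}(W(t)-W(t-r))\,dr$, and a similar formula for $\beta_i$. So (H4) gives the second bound.

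The function $K$ is $C\varepsilon$-Lipschitz. If it exceeds $\varepsilon^\alpha$, it therefore exceeds $\varepsilon^\alpha/2$ on an interval of length $C^{-1}\varepsilon^{\alpha-1}$. By Fubini's theorem and Markov's inequality, (12) fails with probability at most $C_T\,\varepsilon^{p/2-1-(p+1)\alpha}$. It suffices to take $(p+1)\alpha<p/2-2$. ∎

### 2.2 A uniform bound on the tails

**Lemma 8.** *For small $\varepsilon$ there is a stationary process $H\ge1$, determined by the environment, with $\mathbb P(H(0)>1)\le C\sqrt\varepsilon$ and $t^{-1}\log H(t)\to0$ almost surely, such that*
$$
m(t,x)\le H(t)\,e^{C/\varepsilon-C_2|x|}\,m(t,x_1)\qquad\text{for }t\ge2/\varepsilon . \tag{13}
$$
*If $a_*>0$, $t\ge 2/\varepsilon$ and $H(t)=1$, then $\rho_\varepsilon(t)\ge e^{-C/\varepsilon}$.*

*Proof.* Choose $\delta_0>0$ and a ball $D$ containing the peaks such that $V\ge2\delta_0$ outside $D$. If $a_*>0$, take also $\delta_0\le a_*/2$. Let $\mathcal T'$ be the evolution operator for the potential $c-2\delta_0\mathbf 1_D$. Put $\varphi_\nu=\exp(-\nu\sqrt{1+|x|^2})$, with $\nu\in\{0,C_2\}$.

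For a large constant $C_0\geq1$ and small $\varepsilon$, the function $\varphi_\nu\exp(v-\int_s^t(\delta_0-C_0K))$ is a supersolution for this potential. Hence
$$
\mathcal T'(s,t)\varphi_\nu\le\exp\Big(\frac C\varepsilon-\int_s^t(\delta_0-C_0K)\Big)\varphi_\nu. \tag{14}
$$
Next apply (10) and (11) to a path that goes from $x$ to $x_1$ in time $1/(2\varepsilon)$, rests there, and goes to $x'$ in time $1/(2\varepsilon)$. For $x,x'\in D$, $s\ge1/\varepsilon$ and $t\ge s+1/\varepsilon$ we get
$$
m(s,x)\le m(t,x')\exp\Big(\frac C\varepsilon+\int_s^t\big(K+\tfrac{\delta_0}4\big)\Big). \tag{15}
$$
If $x=x'=x_1$, this holds for all $t\ge s$. We define
$$
H(t)=\sup_{s\le t}\ \exp\int_s^t\big(2C_0K-\tfrac{\delta_0}4\big).
$$
Since $\mathbb EK(0)\le C\sqrt\varepsilon$, the stated properties of $H$ follow from the maximal ergodic inequality and Birkhoff's theorem.

Take $\nu=C_2$ and $t_0=1/\varepsilon$. Comparison with the heat equation gives $m(t_0,\cdot)\le e^{C/\varepsilon}\varphi_\nu$ and $m(t_0,x_1)\ge e^{-C/\varepsilon}$. For $t'=t-1/\varepsilon$, Duhamel's formula reads
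$$
m(t')=\mathcal T'(t_0,t')m(t_0)+2\delta_0\int_{t_0}^{t'}\mathcal T'(s,t')[\mathbf 1_Dm(s)]\,ds .
$$
By (14) and (15), the right side is at most
$$
e^{C/\varepsilon}H(t)\,m(t,x_1)\,\varphi_\nu\Big(1+\int_{t_0}^{t}e^{-\delta_0(t-s)/2}ds\Big).
$$
Since $\mathcal T(t',t)\varphi_\nu\le e^{C/\varepsilon}\varphi_\nu$, we obtain (13).

If $H(t)=1$, then $\int_s^tK\le\delta_0(t-s)/8$ and $H(s)\le e^{\delta_0(t-s)/4}$ for all $s\le t$. By (13), (15) and Lemma 6,
$$
M(s)\le e^{C/\varepsilon+\delta_0(t-s)}M(t)\quad\text{for }0\le s\le t,\qquad 1\le e^{C/\varepsilon+\delta_0t}M(t).
$$
For $s\le2/\varepsilon$ we have used $M(s)\le e^{C/\varepsilon}$ and the lower bound on $m(t_0,x_1)$. The last assertion now follows from (9). ∎

### 2.3 The proof of Proposition 1

Kingman's theorem defines $\lambda_\varepsilon$ by
$$
\lambda_\varepsilon-a_*=\lim_{t\to\infty}\frac1t\log\|\mathcal T(0,t)1\|_\infty=\inf_{t>0}\frac1t\,\mathbb E\log\|\mathcal T(0,t)1\|_\infty . \tag{16}
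$$
Clearly $m(t)\le C\,\mathcal T(0,t)1$. For the converse, let $t_1=2/\varepsilon$ and write
$$
\mathcal T(t_1,t)1=\mathcal T'(t_1,t)1+2\delta_0\int_{t_1}^t\mathcal T(s,t)\big[\mathbf 1_D\,\mathcal T'(t_1,s)1\big]ds .
$$
By (14), (15) and Birkhoff's theorem, $\|\mathcal T'(t_1,s)1\|_\infty/\inf_Dm(s)$ decays exponentially in $s$, almost surely. Since $\mathbf 1_D\le m(s)/\inf_Dm(s)$, it follows that $\|\mathcal T(t_1,t)1\|_\infty/\|m(t)\|_\infty$ is almost surely bounded in $t$.

By Lemmas 6 and 8, both $t^{-1}\log M(t)$ and $t^{-1}\log m(t,x_1)$ therefore converge to $\lambda_\varepsilon-a_*$. The proposition follows from (9). ∎

## 3 The limit problem

Let $S_{\min}>0$ and $S_{\max}$ be the smallest and the largest $S_{ij}$ with $i\ne j$. If $N=1$ we set both equal to $1$. Formula (4) makes sense for any continuous path $X$. For $\vartheta\in[\frac12,1]$, we denote by $G^\vartheta$ the same quantity with costs $\vartheta S_{ij}$. Cutting itineraries at an intermediate time gives
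$$
G_{ij}(\tau'',\tau)=\max_k\big[G_{ik}(\tau'',\tau')+G_{kj}(\tau',\tau)\big]. \tag{17}
$$

### 3.1 Properties of the gain

**Lemma 9.** *(a) If $X$ stays in a compact subset of $C([0,T];\mathbb R^N)$, the suprema defining $G^\vartheta$ are attained by itineraries with a bounded number of jumps. Consequently $G^\vartheta_{ij}(\tau',\tau)$ is continuous in $(X,\vartheta,\tau',\tau)$.*

*(b) Let $X$ be the sum of a path with $\mu$-Hölder seminorm $\mathcal H$, where $0<\mu<1$, and a path with total variation $\mathcal V$. Then $|G^\vartheta_{ij}(0,T)|\le C(1+T\mathcal H^{1/\mu}+\mathcal V)$.*

*Proof.* (a) Choose $h$ such that each $X_i$ oscillates by at most $S_{\min}/4$ on intervals of length $h$. An itinerary with $n$ jumps gains at most $(T/h+n+1)S_{\min}/4-nS_{\min}/2$. One with at most one jump gains at least $-(T/h+2)S_{\min}/4-S_{\max}$. So $n$ may be bounded, and we are maximizing a continuous function over a compact set.

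(b) On a stay of length $\ell$, use $\mathcal H\ell^\mu\le S_{\min}/2+C\mathcal H^{1/\mu}\ell$. ∎

For $X$ given by (3), the quantity $\max_{ij}G_{ij}$ is subadditive, and it is integrable by (b). Any two $G_{ij}$ differ by at most $2S_{\max}$. Kingman's theorem thus gives the existence of $\Lambda$, almost surely and in $L^1$.

For $z\in\mathbb R^N$ we set
$$
Z_j[z,X](\tau)=\max_i\big(z_i+G_{ij}(0,\tau)\big),\qquad Y[z,X]=Z-\max_jZ_j .
$$
Appending a jump or a stay to an itinerary shows that $Z_j\ge Z_i-S_{ij}$ and that $Z_j-X_j$ is nondecreasing. If $X$ is Lipschitz, so is $Z$. This follows from (17), because $|G_{ij}(\tau',\tau)+S_{ij}|\le(\tau-\tau')\max_k\operatorname{Lip}X_k$. These facts also hold for $G^\vartheta$, with $\vartheta S$ in place of $S$.

Suppose that $Z_j(\tau)>Z_i(\tau)-S_{ij}$ for all $i\ne j$. For $\tau^+>\tau$ close to $\tau$, the maximum in $Z_j(\tau^+)=\max_i(Z_i(\tau)+G_{ij}(\tau,\tau^+))$ is then attained at $i=j$, by an itinerary with no jump. So $Z_j-X_j$ is constant on every interval where these inequalities are strict. This proves (6).

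### 3.2 The stationary solution

**Lemma 10.** *Under (H6) there are $\ell>0$, an index $i$ and an open set $\mathcal O\subset C([0,2\ell];\mathbb R^N)$, defined by conditions on increments, such that $\mathbb P(X\in\mathcal O)>0$ and, for all paths in $\mathcal O$,*
$$
G_{kl}(0,2\ell)=G_{ki}(0,\ell)+G_{il}(\ell,2\ell)\ \text{ for all }k,l,\qquad G_{il}(\ell,2\ell)<G_{ii}(\ell,2\ell)\ \text{ for }l\ne i .
$$
*If the noise is nondegenerate, $i$ can be prescribed.*

*Proof.* Let $\Gamma$ be the covariance matrix of $B(1)$. By (H6), some vector $w=\kappa+\Gamma^{1/2}h$ has distinct coordinates. Let $w_i$ be the largest. It can be prescribed if the noise is nondegenerate. Let $c_0>0$ satisfy $c_0\le w_i-w_j$ for all $j\neq i$, and define $\ell$ by $c_0\ell=2S_{\max}+S_{\min}$. Let $\mathcal O$ be the set of paths such that
$$
(X_j-X_i)(\tau)-(X_j-X_i)(\tau')<\tfrac12S_{\min}-c_0(\tau-\tau')\qquad\text{for all }j\ne i,\ 0\le\tau'\le\tau\le2\ell .
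$$
This set is open and contains the path $\tau\mapsto w\tau$, which lies in the support of the law of $X$.

Subtracting $X_i$ from all coordinates, we may assume that $X_i=0$. Consider an optimal itinerary on $[0,2\ell]$, and suppose that none of its stays at $i$ contains the time $\ell$. Then $\ell$ lies in a maximal run of $n$ consecutive stays away from $i$.

If the run is bordered on both sides by stays at $i$, it contributes less than $nS_{\min}/2-(n+1)S_{\min}<0$, and remaining at $i$ is better. Otherwise it lasts at least $\ell$ and contributes less than $S_{\min}/2-c_0\ell<-2S_{\max}$. A stay at $i$, with at most two jumps, is again better. This contradiction proves the identity.

Finally, every run that starts by leaving $i$ has at least as many jumps as stays, so its contribution is negative. This proves the inequality. ∎

By (17), once the path has gone through a block of length $2\ell$ that belongs to $\mathcal O$, the vector $Y[z,X]$ no longer depends on $z$ or on the path before that block. Disjoint blocks are independent. Hence the second limit in (5) is almost surely attained for some finite $\tau'$. It defines a stationary process that is adapted to $B$ and satisfies $Y=Y[Y(0),X]$ for $\tau\ge0$.

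We check that $J$ is well defined. If $\operatorname{Var}(B_i(1)-B_j(1))>0$, then $Z_i-Z_j$ is a continuous semimartingale whose bracket is a positive multiple of $\tau$. It spends zero time at $0$ by the occupation times formula. Otherwise $\kappa_i\ne\kappa_j$. Near a time at which $Z_i=Z_j=\max Z$, neither $L_i$ nor $L_j$ increases, so $Z_i-Z_j$ has slope $\kappa_i-\kappa_j$ and this time is isolated. By Fubini's theorem and stationarity, $J(\tau)$ is almost surely unique for each $\tau$. The inequality in Lemma 10 gives $\pi_i>0$ for every $i$ when the noise is nondegenerate.

*Proof of Corollary 4.* By (6), $\Delta_Z=Z_1-Z_2$ is a stationary Brownian motion with drift $\delta$ and variance $\sigma^2$, reflected at $\pm S$. Its density is proportional to $e^{\gamma y}$ with $\gamma=2\delta/\sigma^2$, which gives $\pi_1$.

Let $l_i=\mathbb E[L_i(1)-L_i(0)]$, so that $\Lambda=\kappa_1+l_1$. Itô's formula for $\Delta_Z$ and $e^{-\gamma\Delta_Z}$ gives $l_2-l_1=\delta$ and $l_2=e^{2\gamma S}l_1$. Thus $l_1=\delta/(e^{2\gamma S}-1)$ if $\delta\ne0$. If $\delta=0$, Itô's formula for $\Delta_Z^2$ gives $l_1=l_2=\sigma^2/(4S)$. ∎

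## 4 The case of small mutations

We work on a window $[s,s+T/\varepsilon^2]$, with slow time $\tau=\varepsilon^2(t-s)$. For a positive solution $m$ of (8) we write $U(\tau,x)=\varepsilon\log m(t,x)$. We define
$$
q_i(t)=\varepsilon v(t,x_i)+\varepsilon^2|\beta_i(t)|^2+\varepsilon b(t,x_i)-\varepsilon\operatorname{tr}P_i,\qquad e(t)=\varepsilon+K(t)^2,
$$
$$
X_i^\varepsilon(\tau)=\varepsilon\int_s^{s+\tau/\varepsilon^2}q_i\,dt,\qquad I^\varepsilon=\varepsilon\int_s^{s+T/\varepsilon^2}e\,dt .
$$
Note that $|q_i|\le C(K+\varepsilon)$. In this section $G$ and $G^\vartheta$ are computed from $X^\varepsilon$, unless stated otherwise.

### 4.1 The growth rate near a peak

**Lemma 11.** *In probability, uniformly on $[0,T]$,*
$$
X^\varepsilon_i(\tau)=\kappa_i^0\tau+\varepsilon\int_s^{s+\tau/\varepsilon^2}\big(\xi(t,x_i)+\varepsilon b(t,x_i)\big)dt+o(1).
$$
*In particular $X^\varepsilon\to X$ in law when $b=b(x)$. Moreover $\|I^\varepsilon\|_{L^{p/2}}\le CT$, and the variables $G^\vartheta_{ij}(0,T)$ are uniformly integrable.*

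*Proof.* By (11) and Lemma 7, replacing $\varepsilon v$ by $\xi$ in $X^\varepsilon$ causes an error of at most $2\sup K$, which tends to $0$ in probability.

The process $O^\varepsilon(r)=\sqrt\varepsilon\,\beta_i(r/\varepsilon)$ is the image of $F(r)=\sqrt\varepsilon\,\nabla W(r/\varepsilon,x_i)$ under the map
$$
F\mapsto\int_0^\infty2P_ie^{-2r'P_i}\big(F(\cdot)-F(\cdot-r')\big)dr' .
$$
By (H4), large values of $r'$ contribute little in $L^p$, uniformly in $\varepsilon$. By (H5), $O^\varepsilon$ therefore converges in law in $L^2_{\rm loc}$ to an ergodic Ornstein–Uhlenbeck process $O$, with
$$
\mathbb E|O|^2=\int_0^\infty\operatorname{tr}(e^{-2rP_i}\Sigma_ie^{-2rP_i})\,dr=\tfrac14\operatorname{tr}(\Sigma_iP_i^{-1}).
$$
Since $|O^\varepsilon|^2$ is bounded in $L^{p/2}$, we get
$$
\lim_{\ell\to\infty}\limsup_{\varepsilon\to0}\ \mathbb E\Big|\frac1\ell\int_0^\ell|O^\varepsilon|^2-\mathbb E|O|^2\Big|=0 .
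$$
Cutting $[0,\tau/\varepsilon]$ into blocks of length $\ell$ and using stationarity, we obtain $\varepsilon\int_0^{\tau/\varepsilon}|O^\varepsilon|^2\to\tau\,\mathbb E|O|^2$ in $L^1$. The convergence is uniform in $\tau$ by monotonicity. This proves the first assertion.

The bound on $I^\varepsilon$ follows from Lemma 7. By (H4), the increments of $\tau\mapsto\varepsilon^2\int_s^{s+\tau/\varepsilon^2}v(t,x_i)\,dt$ are at most $C|\tau-\tau'|^{1/2}$ in $L^p$. As $p>4$, we can choose $\mu\in(1/p,\,1/2-1/p)$. Kolmogorov's criterion bounds the $\mu$-Hölder seminorm of this path in $L^p$. The rest of $X^\varepsilon$ has total variation at most $CI^\varepsilon$. Since $1/\mu<p$, Lemma 9(b) gives uniform integrability. ∎

Let $\chi_i$ be smooth cutoff functions with disjoint compact supports, with $\chi_i=1$ near $x_i$. Our corrector is
$$
\tilde v(t,x)=v(t,x)+\sum_i\chi_i(x)\big(\beta_i(t)-\nabla v(t,x_i)\big)\cdot(x-x_i).
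$$
It satisfies $\varepsilon\|\tilde v\|_{C^2}+\|\xi-\partial_t\tilde v\|_\infty\le CK$. For $\phi\in C^{1,1}_{\rm loc}$ and $f=\exp(\tilde v-\phi/\varepsilon)$, we have $(\varepsilon^2\Delta+c-\partial_t)f=\mathcal R_\phi f$, where
$$
\mathcal R_\phi=|\nabla\phi-\varepsilon\nabla\tilde v|^2-\varepsilon\Delta\phi+\varepsilon^2\Delta\tilde v-V+\varepsilon b+\xi-\partial_t\tilde v .
$$
In particular,
$$
\big|\mathcal R_\phi-|\nabla\phi|^2+V\big|\le C(K+\varepsilon)\big(1+|\nabla\phi|+|\Delta\phi|\big). \tag{18}
$$

Near the peaks we need more precision. Write $y=x-x_i$. Given a small $\eta>0$, fix $r\le\eta$ such that, for every $i$,
$$
\chi_i=1\quad\text{and}\quad\big|V-|P_iy|^2\big|\le\tfrac\eta4|P_iy|^2\qquad\text{on }B(x_i,2r). \tag{19}
$$

**Lemma 12.** *Assume (12) and let $\varepsilon$ be small, depending on $\eta$. Suppose that $\phi=\frac12(1\mp\eta)\,y\cdot P_iy+\text{const}$ on a ball $B(x_i,r')$ with $r'\le r$. Then $\pm(\mathcal R_\phi-q_i)\le C\eta e$ on this ball.*

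*Proof.* On the ball, the equations for $v$ and $\beta_i$ and Taylor's formula give
$$
\varepsilon\nabla\tilde v=\varepsilon\beta_i+O(K|y|),\qquad \xi-\partial_t\tilde v=\varepsilon v(t,x_i)+2\varepsilon\beta_i\cdot P_iy+O(K|y|^2).
$$
Therefore
$$
\mathcal R_\phi-q_i=(1\mp\eta)^2|P_iy|^2-V\pm2\eta\,\varepsilon\beta_i\cdot P_iy+O\big(K|y|^2+K^3+\varepsilon K+\varepsilon\eta\big).
$$
By (19), $\pm[(1\mp\eta)^2|P_iy|^2-V]\le-\frac54\eta|P_iy|^2$. Also $2\eta\varepsilon|\beta_i||P_iy|\le\eta|P_iy|^2+\eta K^2$. The remaining term $-\frac\eta4|P_iy|^2$ absorbs $O(K|y|^2)$, and the other errors are $O(\eta e)$. ∎

### 4.2 An upper bound

**Lemma 13.** *Fix $T\ge\tau_0>0$, $A\ge0$ and $L\ge A+S_{\max}$. There is $C$ such that the following holds for small $\eta$ and all $\varepsilon<\varepsilon_0(\eta)$. Assume (12) and $\sup_xU(0,x)\le U(0,x_1)+A$, and set*
$$
z_i=\sup_x\big(U(0,x)-S_i(x)\big).
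$$
*Then, for $\tau\in[\tau_0,T]$ and $x\in\mathbb R^d$,*
$$
U(\tau,x)\le\max_{i,j}\big[z_i+G^{1-C\eta}_{ij}(0,\tau)-\min(S_j(x),L)\big]+C\eta(1+I^\varepsilon).
$$

*Proof.* **Step 1 (weights).** Let $0\le\chi\le1$ be a smooth function, equal to $1$ on $B(x_i,r)$ and supported in $B(x_i,2r)$. Put $V_i=(1-\eta)^2[\chi|P_iy|^2+(1-\chi)V]$. By (19), $(1-2\eta)^2V\le V_i\le(1-\eta)V$.

Let $\phi_i^0$ be the minimum of $L$ and of the Agmon distance to $x_i$ for the potential $V_i$. Then
$$
|\nabla\phi_i^0|^2\le(1-\eta)V\ \text{ a.e.},\qquad \min(S_i,L)-2\eta L\le\phi_i^0\le\min(S_i,L).
$$
Near $x_i$, the function $\phi_i^0$ equals $\frac12(1-\eta)y\cdot P_iy$. Indeed, this form solves $|\nabla\phi|^2=V_i$ there, and its gradient lines lead to $x_i$. Fix $r'\le r$ such that this equality holds on $B(x_i,2r')$ for every $i$, and put $D_i=B(x_i,r')$.

Set $\psi^0=\min_j(z_j+\phi_j^0)$. We claim that
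$$
U(0,\cdot)\le\psi^0+2\eta L. \tag{20}
$$
Indeed $U(0,\cdot)\le z_j+S_j$, and also $U(0,\cdot)\le U(0,x_1)+A\le z_j+L$.

Mollify $\phi_i^0$ and $\psi^0$ with a radial kernel whose radius is small in terms of $\eta$. We obtain smooth functions $\phi_i$ and $\psi$, within $\eta$ of the previous ones, whose derivatives are bounded in terms of $\eta$ only. On $D_i$, $\phi_i$ is the same quadratic form plus a constant. Outside $\bigcup_jD_j$, $V$ is bounded below by a positive constant. So Jensen's inequality gives $\delta_1=\delta_1(\eta)>0$ such that
$$
|\nabla\phi_i|^2-V\le-2\delta_1,\qquad|\nabla\psi|^2-V\le-2\delta_1\qquad\text{outside }\textstyle\bigcup_jD_j. \tag{21}
$$
On $D_j$ we have $|\phi_i-S_{ij}|\le C\eta$ and $\psi\le z_j+C\eta$.

**Step 2 (supersolution).** Let $C'$ be a large constant and $\vartheta=1-C'\eta$. Define
$$
\zeta_j(t)=\max_i\big(z_i+G^\vartheta_{ij}(0,\tau)\big)+C'\eta\Big(1+\varepsilon\int_s^te\Big).
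$$
By Section 3.1, $\zeta_j$ is Lipschitz and satisfies
$$
\zeta_j\ge\zeta_i-\vartheta S_{ij},\qquad \dot\zeta_j\ge\varepsilon(q_j+C'\eta e),\qquad\zeta_j(s)\ge z_j+C'\eta .
$$
In particular, $\dot\zeta_j\ge-C\varepsilon^{1+\alpha}\geq-\varepsilon\delta_1/2$ for small $\varepsilon$. We set
$$
f_j=\exp\Big(\tilde v+\frac{\zeta_j-\phi_j}\varepsilon\Big)\quad(1\le j\le N),\qquad f_0=\exp\Big(\tilde v+\frac\psi\varepsilon-\delta_1(t-s)\Big),
$$
and we claim that $\sum_{k=0}^Nf_k$ is a supersolution of (8).

Outside $\bigcup_jD_j$, each $f_k$ is a supersolution, by (18) and (21).

On $D_j$, Lemma 12 gives
$$
(\varepsilon^2\Delta+c-\partial_t)f_j\le(C-C')\eta e\,f_j\le-\eta\varepsilon f_j .
$$
For $k\ne j$, (18) gives $(\varepsilon^2\Delta+c-\partial_t)f_k\le Cf_k$. These terms are exponentially smaller than $f_j$. Indeed, for $1\le k\neq j$ and $C'$ large, we have on $D_j$
$$
\zeta_k-\phi_k\le\zeta_j+\vartheta S_{jk}-S_{jk}+C\eta\le\zeta_j-\phi_j-\eta ,
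$$
and likewise $\psi-\varepsilon\delta_1(t-s)\le\zeta_j-\phi_j-\eta$. So $f_k\le e^{-\eta/\varepsilon}f_j$ on $D_j$. The claim follows as soon as $CNe^{-\eta/\varepsilon}\le\eta\varepsilon$.

**Step 3 (comparison).** By (20), $m(s)\le e^{C\eta/\varepsilon}f_0(s)$. Hence $m\le e^{C\eta/\varepsilon}\sum_kf_k$ on the whole window. For $\tau\ge\tau_0$ we have $\varepsilon\delta_1(t-s)/2\ge\delta_1\tau_0/(2\varepsilon)$, which tends to infinity. So $f_0\le f_1$ everywhere for small $\varepsilon$. Taking logarithms proves the lemma. ∎

### 4.3 A lower bound

**Lemma 14.** *Fix $T\ge\tau_0>0$, $R>0$ and $\bar n\in\mathbb N$. There is $C$ such that the following holds for small $\eta$ and all $\varepsilon<\varepsilon_0(\eta)$. Assume (12), that $m$ solves (8) from time $s-1/\varepsilon$ on, and that each $G_{ij}(0,\tau)$ is attained with at most $\bar n$ jumps. Then, for $\tau\in[\tau_0,T]$ and $|x|,|x'|\le R$,*
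$$
U(\tau,x)\ge U(0,x')+\max_{i,j}\big[-S_i(x')+G_{ij}(0,\tau)-S_j(x)\big]-C\eta(1+I^\varepsilon).
$$

*Proof.* We may assume that the peaks lie in the ball of radius $R$.

**Step 1 (crossing a valley).** By compactness there is $\ell=\ell(\eta)$ such that every $x$ with $|x|\le R$ is joined to $x_i$ by a curve of Euclidean length at most $\ell$ and Agmon length at most $S_i(x)+C\eta$. Run along this curve, in either direction, at speed $2\varepsilon(V+\eta^2/\ell^2)^{1/2}$. This takes a time at most $\Theta/\varepsilon$, where $\Theta=\ell^2/\eta$, and
$$
\varepsilon\int\Big(V+\frac{|\dot\gamma|^2}{4\varepsilon^2}\Big)dt\le\int\big(V+\eta^2/\ell^2\big)^{1/2}|\dot\gamma|\,dt\le S_i(x)+C\eta .
$$
Spend the remaining time at $x_i$. By (11) and (12), $\varepsilon|\int\xi(t,\gamma)\,dt|\le C\varepsilon^\alpha(1+\Theta+\ell)$. So (10) gives, for all times in the window,
$$
\varepsilon\log\frac{m(t+\Theta/\varepsilon,x)}{m(t,x_i)}\ge-S_i(x)-C\eta,\qquad\varepsilon\log\frac{m(t+\Theta/\varepsilon,x_i)}{m(t,x)}\ge-S_i(x)-C\eta. \tag{22}
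$$

**Step 2 (staying on a peak).** We claim that, for $t\le t'$ in the window,
$$
\varepsilon\log\frac{m(t',x_i)}{m(t,x_i)}\ge\varepsilon\int_t^{t'}(q_i-C\eta e)-C\eta. \tag{23}
$$
If $t'\le t_1:=t+\eta/\varepsilon$, this follows from (10) with a constant path. Otherwise, let
$$
\phi=\tfrac12(1+\eta)\,y\cdot P_iy+L'(|y|-r)_+^2,
$$
where $L'\ge1/\eta$ is so large that $(2L'r)^2\ge\sup V+1$. By (19), $|\nabla\phi|^2-V$ is bounded below by a positive constant outside $B(x_i,r)$. Moreover $\Delta\phi$ is bounded.

We use (18) outside this ball and Lemma 12 inside it. They give $\mathcal R_\phi\ge q_i-C\eta e$ on all of $\mathbb R^d$, for small $\varepsilon$. So $\exp\big(\tilde v-\phi/\varepsilon+\int_{t_1}^{\,\cdot}(q_i-C\eta e)\big)$ is a subsolution of (8).

Inequality (10) along a segment gives
$$
\varepsilon\log\frac{m(t_1,x)}{m(t,x_i)}\ge-\frac{|y|^2}{4\eta}-C\eta\ge-\phi(x)-C\eta .
$$
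The last inequality uses $r\le\eta$ if $|y|\le2r$, and $L'\ge1/\eta$ otherwise. The comparison principle now yields (23).

**Step 3 (concatenation).** Take an optimal itinerary with $n\le\bar n$ jumps. Shrink its stays proportionally to make room for $n+2$ crossings, each lasting $\Theta\varepsilon$ in slow time. There is one crossing from $x'$, one for each jump, and one to $x$.

The endpoints of the stays move by at most $(n+2)\Theta\varepsilon$. Since $X^\varepsilon$ is $C\varepsilon^{\alpha-1}$-Lipschitz, the gain changes by $o(1)$. Adding (22) and (23) along the resulting itinerary proves the lemma. ∎

### 4.4 Asymptotic behavior of $u_\varepsilon$

We prove Theorem 2. It is enough to argue along an arbitrary sequence $\varepsilon\to0$.

**Step 1 (reduction to the peaks).** Fix $T$ and let $s\ge2/\varepsilon$. By Lemmas 7, 8 and 11, there are a compact set $\mathcal K$ of paths and a constant $A'$ such that, with probability arbitrarily close to $1$ for small $\varepsilon$,
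$$
(12)\text{ holds},\qquad H(s)=1,\qquad X^\varepsilon\in\mathcal K,\qquad I^\varepsilon\le A'. \tag{24}
$$
We work on this event, and all the $o(1)$ below are uniform on it.

By (13), the hypothesis of Lemma 13 holds with a deterministic $A$. The supremum defining $z_i$ is then attained in a fixed ball. By Lemma 9, optimal itineraries have a bounded number of jumps, and $G^{1-C\eta}\to G$ uniformly as $\eta\to0$.

Let $Z^\varepsilon=Z[z,X^\varepsilon]$ and $Y^\varepsilon=Y[z,X^\varepsilon]$. Letting $\varepsilon\to0$ and then $\eta\to0$ in Lemmas 13 and 14, we obtain
$$
U(\tau,x)=\max_j\big(Z_j^\varepsilon(\tau)-S_j(x)\big)+o(1), \tag{25}
$$
locally uniformly on $(0,T]\times\mathbb R^d$. The upper bound holds uniformly in $x\in\mathbb R^d$ if $S_j$ is replaced by $\min(S_j,L)$.

**Step 2 (concentration).** By (13) at time $s$ and comparison, $m(t,x)\le m(s,x_1)\,e^{C/\varepsilon^2-C_2|x|}$ on the window. So the region $|x|\ge\varepsilon^{-3}$ carries a negligible mass. Its complement has polynomial volume in $1/\varepsilon$. Step 1 therefore gives $\varepsilon\log M(t)=\max_jZ_j^\varepsilon(\tau)+o(1)$, and hence
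$$
u_\varepsilon(t,x)=\max_j\big(Y_j^\varepsilon(\tau)-S_j(x)\big)+o(1). \tag{26}
$$
It also shows that, for every $\gamma>0$, the mass of $n_\varepsilon/\rho_\varepsilon$ at distance more than $\gamma$ from $\{x_j:Y_j^\varepsilon(\tau)>-\gamma\}$ tends to $0$. This holds locally uniformly in $\tau\in(0,T]$.

**Step 3 (convergence in law).** Fix $T_1>0$. Take $T_0>T_1$ large, $s=t_\varepsilon-T_0/\varepsilon^2$ and $T=T_0+T_1$. Consider the set of paths for which one of the blocks $[2k\ell,2(k+1)\ell]\subset[0,T_0-T_1]$ belongs to the set $\mathcal O$ of Lemma 10. This set is open, and its probability for $X$ tends to $1$ as $T_0\to\infty$. By Lemma 11, the same is true for the lower limit of its probability for $X^\varepsilon$.

For such paths $Y[z,\cdot]=Y[0,\cdot]$ on $[T_0-T_1,T_0+T_1]$, whatever $z$ is. This applies both to $Y^\varepsilon$ and to the stationary process $Y$. By Lemma 9, $Y[0,X^\varepsilon]$ converges in law to $Y[0,X]$. Letting $T_0\to\infty$ in (26) proves (i). Since $J(\tau)$ is almost surely unique, Step 2 gives the first part of (ii).

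**Step 4 (population size).** Let $a_*>0$, $t=t_\varepsilon$ and $r_0=\tau_1/\varepsilon^2$. We have $\dot\rho_\varepsilon=\rho_\varepsilon(Q-\rho_\varepsilon)$, where $Q=\int(a+\varepsilon b)\,n_\varepsilon/\rho_\varepsilon\,dx$. Hence
$$
\frac1{\rho_\varepsilon(t)}=\int_0^{r_0}e^{-\int_{t-r}^tQ}\,dr+\frac{e^{-\int_{t-r_0}^tQ}}{\rho_\varepsilon(t-r_0)} .
$$
For $\tau_1$ small and $A''$ large, the following three facts hold with probability close to $1$:

- $Q=a(\cdot,x_{J_\varepsilon})+o(1)$ uniformly on $[t-r_0,t]$, by Steps 2 and 3 and the continuity of $Y$;
- $\rho_\varepsilon(t-r_0)\ge e^{-C/\varepsilon}$, by Lemma 8;
- $\int_{t-r}^ta(\cdot,x_j)\ge a_*r/2-A''$ for all $r\ge0$ and all $j$, by stationarity and Birkhoff's theorem.

The last term in the formula then tends to $0$, and the integral equals $1/\tilde\varrho_{J_\varepsilon}(t)+o(1)$. Since $\tilde\varrho_j\le d_0$, this completes the proof of (ii).

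**Step 5 (time averages).** The events used in Steps 1–3, and the maximizer of $Y[0,X^\varepsilon](T_0)$, depend only on the shifted environment. So for every $\gamma>0$ and small $\varepsilon$, there are an event $\mathcal E$ and a random index $\hat J$ with the following properties. We have $\mathbb P(\mathcal E)\ge1-\gamma$ and $|\mathbb P(\hat J=i)-\pi_i|\le\gamma$ for all $i$. Moreover
$$
\Big|\int f\,\frac{n_\varepsilon}{\rho_\varepsilon}(t,x)\,dx-f\big(x_{\hat J(\theta_t\omega)}\big)\Big|\le\gamma
$$
whenever $\theta_t\omega\in\mathcal E$ and $t\ge(T_0+1)/\varepsilon^2$. Birkhoff's theorem gives (iii). The positivity of the $\pi_i$ was proved in Section 3.2. ∎

### 4.5 Asymptotic behavior of $\lambda_\varepsilon$

We prove Theorem 3, again along a sequence $\varepsilon\to0$. Fix $T>0$.

**Upper bound.** Apply Lemma 13 to $m=\mathcal T(0,\cdot)1$, for which $A=0$ and $z=0$. When (12) fails, we use $\varepsilon\log\|m(T/\varepsilon^2)\|_\infty\le CT/\varepsilon$. By Lemma 7, this event contributes $o(1)$ to the expectation. By (16) and Lemma 11,
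$$
\limsup_{\varepsilon\to0}\frac{\lambda_\varepsilon-a_*}\varepsilon\le\frac1T\Big(\mathbb E\max_{i,j}G_{ij}^{1-C\eta}(0,T)+C\eta(1+T)\Big),
$$
where the gain on the right is computed from $X$. Letting $\eta\to0$ and then $T\to\infty$, we bound the left side by $\Lambda$.

**Lower bound.** Let $\mathcal E$ be the event on which (12) holds, $X^\varepsilon\in\mathcal K$ and $I^\varepsilon\le A'$, for the window starting at $0$. Define
$$
F_\varepsilon=G_{11}(0,T)-1\ \text{ on }\mathcal E,\qquad F_\varepsilon=\varepsilon W(T/\varepsilon^2,x_1)-CT\ \text{ otherwise}.
$$
On $\mathcal E$ we use Lemma 14 with $x=x'=x_1$ and $\eta$ small. Off $\mathcal E$ we use (10) with a constant path. For $s\ge1/\varepsilon$, they give
$$
\varepsilon\log m(s+T/\varepsilon^2,x_1)-\varepsilon\log m(s,x_1)\ge F_\varepsilon\circ\theta_s .
$$
We sum over consecutive windows, apply Birkhoff's theorem and take expectations. By Section 2.3, we get $\lambda_\varepsilon-a_*\ge\varepsilon\,\mathbb EF_\varepsilon/T$.

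Both expressions defining $F_\varepsilon$ are uniformly integrable, by Lemma 11 and (H4). Choosing $\mathcal K$ and $A'$ large, we obtain $\liminf\mathbb EF_\varepsilon\ge\mathbb EG_{11}(0,T)-2$, with the gain computed from $X$. Letting $T\to\infty$ completes the proof. ∎

## 5 The case of frequency-dependent selection

We prove Theorem 5. The function $b_\varepsilon$ in (7) is bounded in $C_b^2$, and it is determined by the past of the environment. Lemmas 6–8 and 11–14 therefore apply to it, and so do Steps 1 and 2 of Section 4.4. It remains to identify the limit of $Y^\varepsilon$. The map $Y[z,X]$ is unchanged when the same function is added to all coordinates of $X$. So we consider paths modulo $(1,\dots,1)$, and in this quotient $B$ has an invertible covariance matrix $\Gamma$.

**Step 1 (the limit equation).** Take $s=t_\varepsilon-T_0/\varepsilon^2$. The vectors $z-\max_i z_i$ are bounded, since $|z_i-z_j|\le S_{ij}$. The paths $\tau\mapsto\varepsilon^2\int_s^{s+\tau/\varepsilon^2}b_\varepsilon(t,x_i)\,dt$ are uniformly Lipschitz. By Lemma 11, along a subsequence, these objects converge jointly in law with $X^\varepsilon$. In the limit,
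$$
X(\tau)=B(\tau)+\int_0^\tau\mu(\tau')\,d\tau',\qquad Y=Y[z,X],
$$
with $\mu$ bounded.

Removing $\varepsilon^{-1/2}$ units of time changes $\varepsilon\int\xi$ by $O(\sqrt\varepsilon)$. By strong mixing, the increments of $B$ after any time $\tau$ are therefore independent of $z$ and of the past of $(B,X)$. So each $Z_i-Z_j$ is a continuous semimartingale whose bracket is a positive multiple of $\tau$. As in Section 3.2, $J(\tau)$ is unique on an open set of times of full measure.

On this set, the concentration proved in Section 4.4 gives $b_\varepsilon(t,x_i)\to b(x_i,x_{J(\tau)})$ locally uniformly. Hence $\mu_i(\tau)=\kappa_{iJ(\tau)}$ for almost every $\tau$.

**Step 2 (uniqueness in law).** The drift $\mu$ is thus a bounded non-anticipating functional of $(z,X)$. By Girsanov's theorem, the law of $X$ on $[0,T]$ given $z$ has the density
$$
\mathcal D_z=\exp\Big(\int_0^T\Gamma^{-1}\mu\cdot dX-\frac12\int_0^T\mu\cdot\Gamma^{-1}\mu\,d\tau\Big)
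$$
with respect to the law of $B$. This formula determines the law of $Y$ from that of $z$. Together with (17), it shows that $Y$ is a Markov process.

**Step 3 (long time behavior).** Take $T=2\ell$ and $\mathcal O$ as in Lemma 10. Under the law of $B$, the set $\mathcal O$ has a probability $p_0>0$, and $\mathbb E|\log\mathcal D_z|\le C$ uniformly in $z$. So there is $c_1>0$ such that, for all $z$ and $z'$, the set $\mathcal O\cap\{\mathcal D_z\ge c_1\}\cap\{\mathcal D_{z'}\ge c_1\}$ has probability at least $p_0/2$.

On $\mathcal O$, $Y[z,X](2\ell)$ does not depend on $z$. The laws of $Y(2\ell)$ started from $z$ and from $z'$ are therefore at total variation distance at most $1-c_1p_0/2$. Hence $Y$ has a unique invariant law, which attracts all initial laws at a uniform exponential rate.

Letting $T_0\to\infty$ in (26) proves (i). By stationarity, $J(\tau)$ is almost surely unique for each $\tau$. Statement (ii) then follows as in Steps 3 and 4 of Section 4.4. ∎

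## 6 Some biological examples

### 6.1 Two specialists in an alternating environment

Let $d=1$ and, for $|x|\le2$,
$$
a(t,x)=r-g(x^2-1)^2+\frac h2\,\zeta(t)\,(3x-x^3),
$$
extended so that (H1) and (H2) hold. The process $\zeta=\pm1$ may represent a warm and a cold state, each favouring one of the peaks $x=\pm1$. At both peaks $P_i=2\sqrt g$ and $\Sigma_i=0$. The distance between them is $S=\frac43\sqrt g$.

Take $b=0$. If $\zeta$ alternates periodically with mean zero, Theorem 3 gives $\Lambda=-2\sqrt g$, so small mutations reduce the population size. If $\zeta$ changes sign at the times of a Poisson process of rate $\nu$, then $\sigma^2=4h^2/\nu$ and
$$
\lambda_\varepsilon=r+\varepsilon\Big(-2\sqrt g+\frac{3h^2}{4\nu\sqrt g}\Big)+o(\varepsilon).
$$
Small mutations are now beneficial as soon as $3h^2>8g\nu$. Since $\Sigma_i=0$, the whole benefit comes from crossing the valley.

Suppose moreover that $r=0$, and take $b\equiv-b_0$, with $b_0>0$ smaller than the coefficient of $\varepsilon$ above. Every trait, taken alone, then declines exponentially. Yet the mutating population has a positive mean size for small $\varepsilon$. This is a counterpart, for continuous traits, of dispersal-induced growth [2, 14].

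### 6.2 Rugged landscapes

Let $w=\mathbb E\max_iB_i(1)$. Cut time into blocks of length $\ell$, and choose in each block the peak with the largest increment of $B$. The mean gain per block is at least $\ell\min_i\kappa_i+w\sqrt\ell-S_{\max}$. Optimizing in $\ell$ gives
$$
\Lambda\ge\min_i\kappa_i+\frac{w^2}{4S_{\max}} .
$$
If the $B_i$ are independent with variance $\sigma_0^2$, then $w^2\sim2\sigma_0^2\log N$ as $N\to\infty$. Thus, with bounded curvatures, bounded $b$ and valleys of bounded size, sufficiently many peaks always make small mutations beneficial.

### 6.3 A game between two peaks

In the setting of Theorem 5, let $N=2$, $\delta_1=\kappa_{11}-\kappa_{21}$ and $\delta_2=\kappa_{22}-\kappa_{12}$. The number $\delta_i$ is the advantage of peak $i$ when it is resident. The stationary density of $Z_1-Z_2$ is proportional to $e^{2\delta_1y/\sigma^2}$ on $[0,S]$ and to $e^{2\delta_2|y|/\sigma^2}$ on $[-S,0]$. Hence
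$$
\frac{\pi_1}{\pi_2}=\frac{\Phi(2\delta_1S/\sigma^2)}{\Phi(2\delta_2S/\sigma^2)},\qquad\Phi(y)=\frac{e^y-1}y .
$$
The first peak is occupied more often than the second exactly when $\kappa_{11}+\kappa_{12}>\kappa_{21}+\kappa_{22}$. This is the criterion of risk dominance, known for stochastic replicator equations with two strategies [11]; see also [8]. Here it is derived from a deterministic mutation process on a continuum of traits, and the payoffs are corrected by the terms $\kappa_i^0$.

Finally, these results suggest a test in experiments such as that of Ketola et al. [4], which motivated [9]. When two peaks have nearly equal mean fitness, a periodic regime should bring all replicate populations to the same peak. Independent random regimes should leave them on different peaks, in the proportions $\pi_i$. This prediction applies to populations large enough for (1) to describe the valleys.
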